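\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\FRel}{\mathbf{FRel}}
\newcommand{\GMet}{\mathbf{GMet}}
\newcommand{\QMod}{\mathbf{QMod}}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\Terms}{\mathrm{Terms}_\Sigma}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathit{op}}
\newcommand{\eps}{\epsilon}

\title[Universal Quantitative Algebra via Kernels]{Universal Quantitative Algebra via Kernels:\\ A Short Proof of the Main Theorems}
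\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the main results of Mio, Sarkis and Vignudelli on quantitative algebras over fuzzy relations and generalised metric spaces: soundness and completeness of their deductive system, existence of free algebras, strict monadicity, and the correspondence between liftings of finitary monads and quantitative extensions of equational theories. The proof rests on three elementary lemmas about the statements that a single interpretation makes true. It needs no monadicity theorem and no syntactic description of the monad multiplication, and it treats all base categories at once. As a by-product, we characterise the monads on fuzzy relations that have a quantitative equational presentation.
\end{abstract}

\maketitle

\section{Introduction}

Equations are a standard tool of program semantics. A computational effect is specified by operations and laws, and is modelled by the monad of free algebras for those laws \cite{Mog91,PP03}. When programs handle probabilities or other numerical data, equality is often too strict, and one wants to bound the distance between two programs instead. The \emph{Quantitative Algebra} of Mardare, Panangaden and Plotkin \cite{MPP16} provides statements $s=_\eps t$ for this purpose, and interprets them in metric spaces with nonexpansive operations. Later work has replaced metric spaces by relational structures \cite{FMS21,JMU24} and has relaxed the condition on operations \cite{MSV22}.

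Mio, Sarkis and Vignudelli \cite{MSV24} allow any function $d:A^2\to[0,1]$ as a distance and any functions as operations. They show that the basic theorems of Universal Algebra survive in this setting, and that every lifting of a finitary monad on sets has a presentation. Their proofs call on Beck's monadicity theorem, a cancellation theorem for monadic functors, and the correspondence between isomorphisms of monads and of Eilenberg--Moore categories.

\subsection{Contributions}

We reprove the five main results of \cite{MSV24}, in their full generality and for the same deductive system (Theorem~\ref{thm:main}), without any of these tools. We work with the \emph{kernel} of an interpretation of variables: the set of all statements $s=t$ and $s=_\eps t$ that it makes true. The results are obtained as follows.
\begin{enumerate}[label=(\Roman*)]
\item \emph{Soundness and completeness.} Kernels are exactly the sets closed under the rules other than substitution, and substitution amounts to composing interpretations.
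\item \emph{Free algebras.} An inclusion of kernels gives a morphism, so soundness is the universal property of the term model.
\item \emph{Strict monadicity.} The Eilenberg--Moore law, evaluated at one element, says that a structure map is a homomorphism.
\item \emph{Liftings.} A lifted monad already has the universal property of the free algebras for the kernels of its own unit. So these kernels present it, and no comparison with a term model is needed.
\item \emph{Generalised metric spaces.} The base category is a parameter from the start, so nothing has to be transferred from fuzzy relations.
\end{enumerate}
The individual tools are classical, and we credit them in Section~\ref{sec:comparison}. Our contribution is the reduction of the whole theory to them. The argument for (IV) also shows which monads on fuzzy relations have a presentation (Corollary~\ref{cor:char}), a question raised in \cite[\S7]{MSV24}.

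\subsection{Organisation of the Paper}

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:framework} recalls the framework and states the theorem. Sections~\ref{sec:deduction}--\ref{sec:gmet} contain the proof. Section~\ref{sec:comparison} discusses earlier work and Section~\ref{sec:conclusions} concludes.

\section{Technical Background}\label{sec:background}

\subsection{Universal Algebra}

A signature $\Sigma$ is a set of operation symbols of finite arity. Algebras may be empty, and variables are taken disjoint from $\Sigma$. A function $\tau$ from a set $A$ to a $\Sigma$-algebra extends uniquely to a homomorphism $\sem{-}_\tau$ on the term algebra $\Terms(A)$. For a substitution $\sigma:B\to\Terms(A)$ we write $\sigma(s)$ for $\sem{s}_\sigma$, and we put $(\tau\cdot\sigma)(b)=\sem{\sigma(b)}_\tau$. Uniqueness gives, for every homomorphism $h$,
\begin{equation}\label{eq:eval}
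h\sem{s}_\tau=\sem{s}_{h\tau},\qquad\text{and in particular}\qquad \sem{\sigma(s)}_\tau=\sem{s}_{\tau\cdot\sigma}.
\end{equation}
We also use the following immediate fact about a function $h$ between $\Sigma$-algebras:
\begin{equation}\label{eq:cancel}
\text{if $p$ and $hp$ are homomorphisms and $p$ is surjective, then $h$ is a homomorphism.}
\end{equation}

For a class $E$ of ordinary equations, $E\Vdash_{\Set}\forall A.\,s=t$ means that $s=t$, with variables in $A$, holds in every algebra satisfying $E$. A monad $(M,\eta,\mu)$ on $\Set$ is \emph{presented by} $E$ if it is isomorphic to the monad of free $E$-algebras. The monads with such a presentation are the finitary ones \cite[Chapter~3]{AR94}. Transporting the operations along the isomorphism makes each $MA$ a $\Sigma$-algebra, in such a way that:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} the map $\sem{-}_{\eta_A}:\Terms(A)\to MA$ is surjective, and it identifies $s$ and $t$ exactly when $E\Vdash_{\Set}\forall A.\,s=t$;
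\item\label{M2} all the maps $Mf$ and $\mu_A$ are homomorphisms.
\end{enumerate}

\subsection{Category Theory}\label{sec:cat}

We need only the following basics \cite[\S IV.1, \S\S VI.1--3]{Mac71}. Let $U:\cK\to\cC$ be a faithful functor, which we leave implicit on morphisms. An object $FX$ with a map $\eta_X:X\to UFX$ is \emph{free over} $X$ if each $f:X\to UA$ has a unique \emph{extension} $f^\sharp:FX\to A$ in $\cK$ with $f^\sharp\eta_X=f$. A choice of free objects for all $X$ gives a left adjoint of $U$ and a monad $(T,\eta,\mu)$, where $TX=UFX$ and, for $f:X\to Y$,
\begin{equation}\label{eq:monad}
Tf=(\eta_Yf)^\sharp,\qquad\qquad \mu_X=(\id_{TX})^\sharp.
\end{equation}
Another choice $(F',\eta')$ gives an isomorphic monad, via the maps $(\eta'_X)^\sharp:FX\to F'X$.

The objects of the Eilenberg--Moore category $\EM(T)$ are the pairs $(X,a:TX\to X)$ with $a\eta_X=\id_X$ and $a\mu_X=a\circ Ta$. A morphism $(X,a)\to(Y,b)$ is a map $h:X\to Y$ in $\cC$ with $ha=b\circ Th$. The \emph{comparison functor} $K:\cK\to\EM(T)$ sends $A$ to $(UA,e_A)$, where $e_A=(\id_{UA})^\sharp$, and acts as $U$ on morphisms. If $K$ is an isomorphism of categories, $U$ is \emph{strictly monadic}.

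\subsection{Fuzzy Relations and Generalised Metric Spaces}

A \emph{space} $X$ is a set $|X|$ with an arbitrary function $d_X:|X|^2\to[0,1]$. A map $f:X\to Y$ is \emph{nonexpansive} if $d_Y(fx,fx')\le d_X(x,x')$ for all $x,x'$. Spaces and nonexpansive maps form the category $\FRel$.

An \emph{$\mathcal L$-implication} is a sentence $\forall x_1,\dots,x_n.\,(G_1\wedge\dots\wedge G_k\Rightarrow G)$ in which $G$ and each $G_l$ have the form $x_i=x_j$ or $d(x_i,x_j)\le\eps$. For a set $\cH$ of these, $\GMet_\cH$ is the full subcategory of the spaces satisfying $\cH$. Metric, pseudometric and ultrametric spaces bounded by $1$ are examples.

\section{Presentation of the Framework and Results}\label{sec:framework}

Fix a signature $\Sigma$. Apart from the vocabulary of atoms, kernels and base categories, the definitions below are those of \cite{MSV24}.

\begin{defi}[Quantitative algebras]
A \emph{quantitative algebra} $\bA$ is a space together with arbitrary functions $\op^{\bA}$ interpreting the symbols of $\Sigma$. A \emph{morphism} of quantitative algebras is a nonexpansive homomorphism.
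\end{defi}

\begin{defi}[Judgments and kernels]
An \emph{atom} over a space $X$ is an expression $s=t$ or $s=_\eps t$, with $s,t\in\Terms(X)$ and $\eps\in[0,1]$. A \emph{judgment} is an expression $\forall X.\,\alpha$, where the \emph{context} $X$ is any space and $\alpha$ is an atom over $X$.

An \emph{interpretation} of $X$ in $\bA$ is a nonexpansive map $\tau:X\to\bA$. It is \emph{generating} if $\sem{-}_\tau$ is surjective. Its \emph{kernel} is the set of atoms
\[
\ker\tau=\{\,s=t\mid \sem{s}_\tau=\sem{t}_\tau\,\}\ \cup\ \{\,s=_\eps t\mid d_{\bA}(\sem{s}_\tau,\sem{t}_\tau)\le\eps\,\}.
\]
The algebra $\bA$ \emph{satisfies} $\forall X.\,\alpha$ if $\alpha\in\ker\tau$ for all interpretations $\tau:X\to\bA$. The \emph{models} of a class $\Phi$ of judgments are the algebras satisfying all its members. They form a category $\QMod(\Phi)$, and $\Phi\Vdash\phi$ means that all of them satisfy $\phi$.
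\end{defi}

\begin{defi}[Deductive system]
The relation $\vdash$ between classes of judgments and judgments\footnote{As in \cite{MSV24}, proper classes are allowed, so $\vdash$ and $\Vdash$ are conglomerates. We assume the axiom of choice.} is the least one that has the properties
\begin{itemize}
\item (Init) if $\phi\in\Phi$, then $\Phi\vdash\phi$,
\item (Weakening) if $\Phi\vdash\phi$, then $\Phi\cup\Phi'\vdash\phi$,
\item (Cut) if $\Phi\vdash\phi$ for all $\phi\in\Phi'$, and $\Phi\cup\Phi'\vdash\psi$, then $\Phi\vdash\psi$,
\end{itemize}
and contains every instance of the schemes below. In the \emph{local rules}, all atoms carry the same prefix $\forall X$, which we omit.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\vdash s=s$; \quad $s=t\vdash t=s$; \quad $s=t,\ t=u\vdash s=u$;\\
$s_1=t_1,\dots,s_n=t_n\vdash \op(s_1,\dots,s_n)=\op(t_1,\dots,t_n)$.
\item\label{R2} $\vdash s=_1t$; \quad $s=_\eps t\vdash s=_\delta t$ for $\eps\le\delta$; \quad $\{s=_{\eps_i}t\}_{i\in I}\vdash s=_{\inf_i\eps_i}t$.
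\item\label{R3} $s=t,\ t=_\eps u\vdash s=_\eps u$; \quad $s=t,\ u=_\eps s\vdash u=_\eps t$.
\item\label{R4} $\vdash x=_{d_X(x,x')}x'$ for $x,x'\in X$.
\end{enumerate}
The remaining scheme applies to spaces $X,Y$, a function $\sigma:|Y|\to\Terms(X)$ and an atom $\alpha$ over $Y$. Put $\Psi_\sigma=\{\sigma(y)=_{d_Y(y,y')}\sigma(y')\mid y,y'\in Y\}$. The scheme is
\begin{equation}\tag{Subst}\label{subst}
\{\forall X.\,\beta\mid\beta\in\Psi_\sigma\},\ \forall Y.\,\alpha\ \vdash\ \forall X.\,\sigma(\alpha).
\end{equation}
\end{defi}

By Weakening and Cut, a class that derives the premises of a scheme derives its conclusion.

\begin{defi}[Base categories]
Let $\Delta$ be a class of judgments without operation symbols. Whether an algebra satisfies $\Delta$ depends only on its underlying space. The \emph{base category defined by} $\Delta$ is the full subcategory $\cC\subseteq\FRel$ of the spaces satisfying $\Delta$. We write
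\[
\QMod_\cC(\Phi)=\QMod(\Delta\cup\Phi),\qquad
\Phi\Vdash_\cC\phi\iff\Delta\cup\Phi\Vdash\phi,\qquad
\Phi\vdash_\cC\phi\iff\Delta\cup\Phi\vdash\phi.
\]
Thus $\QMod_\cC(\Phi)$ consists of the models of $\Phi$ whose space lies in $\cC$. Taking $\Delta=\emptyset$ gives $\cC=\FRel$.
\end{defi}

\begin{defi}[Presentations, liftings and extensions]
A class $\Phi$ \emph{presents} a monad $N$ on $\cC$ if the forgetful functor $U:\QMod_\cC(\Phi)\to\cC$ has free objects and they induce a monad isomorphic to $N$.

A monad $(\widehat M,\widehat\eta,\widehat\mu)$ on $\cC$ \emph{lifts} a monad $(M,\eta,\mu)$ on $\Set$ if $|\widehat MX|=M|X|$ and, as functions, $\widehat Mf=Mf$, $\widehat\eta_X=\eta_{|X|}$ and $\widehat\mu_X=\mu_{|X|}$.

A class $\Phi$ \emph{extends} a class $E$ of ordinary equations if, for all $X\in\cC$ and $s,t\in\Terms(X)$,
\[
\Phi\Vdash_\cC\forall X.\,s=t\iff E\Vdash_{\Set}\forall |X|.\,s=t.
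\]
\end{defi}

\subsection{Statement of the Results}

\begin{thm}[Mio, Sarkis and Vignudelli]\label{thm:main}
Let $\cC$ be a base category and $\Phi$ a class of judgments.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item For every judgment $\phi$, we have $\Phi\vdash_\cC\phi$ if and only if $\Phi\Vdash_\cC\phi$.
\item For every $X\in\cC$, the formulas
\begin{gather*}
[s]=[t]\iff\Phi\vdash_\cC\forall X.\,s=t,\qquad d([s],[t])\le\eps\iff\Phi\vdash_\cC\forall X.\,s=_\eps t,\\
\op([s_1],\dots,[s_n])=[\op(s_1,\dots,s_n)]
\end{gather*}
define an algebra $FX\in\QMod_\cC(\Phi)$ on a quotient of $\Terms(X)$. It is free over $X$, with $\eta_X(x)=[x]$.
\item The functor $U:\QMod_\cC(\Phi)\to\cC$ is strictly monadic.
\item Let $M$ be a monad on $\Set$ presented by $E$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every class that extends $E$ presents a lifting of $M$ to $\cC$.
\item Every lifting of $M$ to $\cC$ is presented by a class that extends $E$.
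\end{enumerate}
\item Every $\GMet_\cH$ is a base category, defined by the class $\Phi_\cH$ of Section~\ref{sec:gmet}. So \textup{(I)--(IV)} hold for generalised metric spaces as well as for $\FRel$.
\end{enumerate}
\end{thm}

\section{The Deductive System}\label{sec:deduction}

Two lemmas give the meaning of the local rules and of substitution. Each is used in one direction for soundness and in the other for completeness.

\begin{lem}[Local rules]\label{lem:local}
A set $\Gamma$ of atoms over $X$ is a kernel if and only if it is closed under \ref{R1}--\ref{R4}. In that case it is the kernel of the generating interpretation $x\mapsto[x]$ in the quotient of $\Terms(X)$ given by
\[
[s]=[t]\iff(s=t)\in\Gamma,\qquad\qquad d([s],[t])\le\eps\iff(s=_\eps t)\in\Gamma.
\]
\end{lem}

\begin{proof}
A kernel $\ker\tau$ is closed under \ref{R1} and \ref{R3} because operations and distances depend only on the values of terms. It is closed under \ref{R2} because the $\eps$ with $(s=_\eps t)\in\ker\tau$ form the interval $[d(\sem{s}_\tau,\sem{t}_\tau),1]$, and under \ref{R4} because $\tau$ is nonexpansive.

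Conversely, let $\Gamma$ be closed. By \ref{R1} its equations form a congruence, so the quotient is a $\Sigma$-algebra. By \ref{R2} the $\eps$ with $(s=_\eps t)\in\Gamma$ form an interval $[\delta,1]$, which by \ref{R3} depends only on $[s]$ and $[t]$. Put $d([s],[t])=\delta$. The map $x\mapsto[x]$ is nonexpansive by \ref{R4}. It extends to the quotient map $s\mapsto[s]$, so it is generating and has kernel $\Gamma$.
\end{proof}

\begin{lem}[Substitution]\label{lem:subst}
Let $\tau:X\to\bA$ be an interpretation, $Y$ a space and $\sigma:|Y|\to\Terms(X)$ a function. Then $\tau\cdot\sigma:Y\to\bA$ is an interpretation if and only if $\Psi_\sigma\subseteq\ker\tau$. In that case,
\[
\alpha\in\ker(\tau\cdot\sigma)\iff\sigma(\alpha)\in\ker\tau.
\]
\end{lem}

\begin{proof}
The inclusion $\Psi_\sigma\subseteq\ker\tau$ spells out that $\tau\cdot\sigma$ is nonexpansive. The equivalence follows from \eqref{eq:eval}.
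\end{proof}

\begin{prop}[Soundness]\label{prop:sound}
If $\Phi\vdash\phi$, then $\Phi\Vdash\phi$.
\end{prop}

\begin{proof}
We check that $\Vdash$ has the properties defining $\vdash$. Init, Weakening and Cut are immediate, and the local rules hold by Lemma~\ref{lem:local}. Let $\bA$ satisfy the premises of \eqref{subst}, and let $\tau:X\to\bA$ be an interpretation. Then $\Psi_\sigma\subseteq\ker\tau$, so $\tau\cdot\sigma$ is an interpretation by Lemma~\ref{lem:subst}. Hence $\alpha\in\ker(\tau\cdot\sigma)$, that is, $\sigma(\alpha)\in\ker\tau$.
\end{proof}

\section{Free Quantitative Algebras}\label{sec:free}

The third lemma relates kernels to morphisms.

\begin{lem}[Factorisation]\label{lem:factor}
Let $\eta:X\to\bB$ and $\tau:X\to\bA$ be interpretations. If $\tau=h\eta$ for a morphism $h:\bB\to\bA$, then $\ker\eta\subseteq\ker\tau$. If $\eta$ is generating, the converse holds and $h$ is unique.
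\end{lem}

\begin{proof}
By \eqref{eq:eval}, such a morphism satisfies $h\sem{s}_\eta=\sem{s}_\tau$. As $h$ is nonexpansive, this gives the inclusion. If $\eta$ is generating, the same formula determines $h$, and we may take it as a definition when $\ker\eta\subseteq\ker\tau$. The inclusion for atoms $s=t$ says that $h$ is well defined, and for atoms $s=_\eps t$ that $h$ is nonexpansive. It is a homomorphism by \eqref{eq:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(I)} and \textup{(II)}]
Replacing $\Phi$ by $\Delta\cup\Phi$, we may drop the subscripts $\cC$. For any space $X$, the set $\{\alpha\mid\Phi\vdash\forall X.\,\alpha\}$ is closed under the local rules. Lemma~\ref{lem:local} therefore yields the algebra $FX$ described in (II) and a generating interpretation $\eta_X$ with
\begin{equation}\label{eq:unit}
\ker\eta_X=\{\alpha\mid\Phi\vdash\forall X.\,\alpha\}.
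\end{equation}

\emph{$FX$ is a model.} Let $\forall Y.\,\alpha$ be in $\Phi$ and let $\tau:Y\to FX$ be an interpretation. Choose a term $\sigma(y)$ in each class $\tau(y)$, so that $\tau=\eta_X\cdot\sigma$. Lemma~\ref{lem:subst} gives $\Psi_\sigma\subseteq\ker\eta_X$. By \eqref{eq:unit} and Init, $\Phi$ derives all the premises of \eqref{subst}, so $\sigma(\alpha)\in\ker\eta_X$. By Lemma~\ref{lem:subst} again, $\alpha\in\ker\tau$.

\emph{Completeness.} If $\Phi\Vdash\forall X.\,\alpha$, then $\alpha\in\ker\eta_X$ because $FX$ is a model. So $\Phi\vdash\forall X.\,\alpha$ by \eqref{eq:unit}. With Proposition~\ref{prop:sound}, this proves (I).

\emph{Freeness.} If $\tau:X\to\bA$ is an interpretation in a model, then $\ker\eta_X\subseteq\ker\tau$ by \eqref{eq:unit} and soundness. So $\tau$ has a unique extension $FX\to\bA$ by Lemma~\ref{lem:factor}.
\end{proof}

\section{Strict Monadicity of the Free-Forgetful Adjunction}\label{sec:monadicity}

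Let $T$ be the monad on $\cC$ induced by the algebras $FX$, and let $K:\QMod_\cC(\Phi)\to\EM(T)$ be the comparison functor.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(III)}]
\emph{$K$ is injective on objects.} If $K\bA=(X,a)$, then $a:FX\to\bA$ is a homomorphism with $a\eta_X=\id_X$. So the operations of $\bA$ must be
\begin{equation}\label{eq:ops}
\op^{\bA}(x_1,\dots,x_n)=a\big(\op^{FX}(\eta_Xx_1,\dots,\eta_Xx_n)\big).
\end{equation}

\emph{$K$ is surjective on objects.} Given $(X,a)\in\EM(T)$, define $\bA$ on the space $X$ by \eqref{eq:ops}. By \eqref{eq:monad}, $\mu_X$ and $Ta$ are homomorphisms $FTX\to FX$, and they send $\eta_{TX}m$ to $m$ and to $\eta_Xam$ respectively. Evaluating the law $a\mu_X=a\circ Ta$ at $\op^{FTX}(\eta_{TX}m_1,\dots,\eta_{TX}m_n)$ therefore gives
\[
a\big(\op^{FX}(m_1,\dots,m_n)\big)=a\big(\op^{FX}(\eta_Xam_1,\dots,\eta_Xam_n)\big)=\op^{\bA}(am_1,\dots,am_n).
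\]
Thus $a:FX\to\bA$ is a morphism. Every interpretation $\tau:Y\to\bA$ factors as $a\circ(\eta_X\tau)$, so $\ker(\eta_X\tau)\subseteq\ker\tau$ by Lemma~\ref{lem:factor}. Hence $\bA$ satisfies every judgment that $FX$ satisfies, and lies in $\QMod_\cC(\Phi)$. Since $a$ extends $\id_X$, we have $K\bA=(X,a)$.

\emph{$K$ is full and faithful.} It is faithful because $U$ is. If $h:K\bA\to K\bB$ is in $\EM(T)$, then $he_{\bA}=e_{\bB}\circ Th$ is a homomorphism. As $e_{\bA}$ is a surjective homomorphism, \eqref{eq:cancel} shows that the nonexpansive map $h$ is a morphism $\bA\to\bB$.
\end{proof}

\section{Lifting Presentations from $\Set$ to a Base Category}\label{sec:lifting}

The next proposition reads a presentation off the unit of a monad. It depends on Lemma~\ref{lem:factor} alone.

\begin{prop}\label{prop:present}
Let $(N,\eta,\mu)$ be a monad on $\cC$. Suppose that the spaces $NX$ carry $\Sigma$-operations for which every $\eta_X$ is generating and all the maps $Nf$ and $\mu_X$ are homomorphisms. Then $N$ is presented by
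\[
\Phi_N=\{\forall X.\,\alpha\mid X\in\cC,\ \alpha\in\ker\eta_X\}.
\]
Moreover, for $X\in\cC$ we have $\Phi_N\Vdash_\cC\forall X.\,\alpha$ if and only if $\alpha\in\ker\eta_X$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:factor}, an algebra $\bA$ is a model of $\Phi_N$ exactly when every interpretation $\tau:X\to\bA$ with $X\in\cC$ extends along $\eta_X$ to a morphism $NX\to\bA$, and such an extension is unique. Each $NY$ has this property, with extension $\mu_Y\circ N\tau$. So $NX$ lies in $\QMod_\cC(\Phi_N)$ and is free over $X$. The morphisms $Nf$ and $\mu_X$ extend $\eta_Yf$ and $\id_{NX}$, so by \eqref{eq:monad} the induced monad is $N$ itself. In the last assertion, one direction holds because $NX$ is a model, and the other by the definition of $\Phi_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(IV)}]
Let $(M,\eta,\mu)$ be presented by $E$.

(1) Let $\Phi$ extend $E$, and let $X\in\cC$. By (I) and \ref{M1}, the congruence defining $FX$ is the one induced by the surjection $\sem{-}_{\eta_{|X|}}:\Terms(X)\to M|X|$. So $FX$ is isomorphic to $M|X|$ as a $\Sigma$-algebra, with $[x]$ corresponding to $\eta_{|X|}(x)$. Transporting the distance makes $M|X|$ a free algebra over $X$ with unit $\eta_{|X|}$. The monad $\widehat M$ induced by this choice of free algebras is presented by $\Phi$. By \eqref{eq:monad} and \ref{M2}, $\widehat Mf$ and $Mf$ are homomorphisms that agree on generators, so they are equal. The same holds for $\widehat\mu_X$ and $\mu_{|X|}$. Hence $\widehat M$ lifts $M$.

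(2) Let $\widehat M$ lift $M$, and give $\widehat MX$ the operations of $M|X|$. By \ref{M1} and \ref{M2}, Proposition~\ref{prop:present} applies, so $\Phi_{\widehat M}$ presents $\widehat M$. For $X\in\cC$, this class entails $\forall X.\,s=t$ exactly when $s$ and $t$ have the same value under $\eta_{|X|}$. By \ref{M1}, it therefore extends $E$.
\end{proof}

The following consequence is not needed for Theorem~\ref{thm:main}. Let $D_n$ be the space on $\{1,\dots,n\}$ with all distances equal to $1$. Every function from $D_n$ to a space is nonexpansive.

\begin{cor}\label{cor:char}
A monad $N$ on $\FRel$ has a presentation over some signature if and only if, for every space $X$, the maps $Nf:ND_n\to NX$, for $n\ge0$ and $f:D_n\to X$, are jointly surjective.
\end{cor}

\begin{proof}
The monads induced by (II) satisfy the condition because each term has finitely many variables, and the condition is invariant under isomorphism.

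Conversely, write $g^\dagger=\mu_Y\circ Ng$ for $g:X\to NY$. Take an $n$-ary symbol for each $p\in ND_n$. Viewing a tuple in $NX$ as a map $m:D_n\to NX$, put $p(m_1,\dots,m_n)=m^\dagger(p)$. The monad laws give $g^\dagger m^\dagger=(g^\dagger m)^\dagger$, so every $g^\dagger$ is a homomorphism. This includes $Nf=(\eta_Yf)^\dagger$ and $\mu_X=(\id_{NX})^\dagger$. For $f:D_n\to X$ we have $Nf(p)=p(\eta_Xf(1),\dots,\eta_Xf(n))$, so the condition makes $\eta_X$ generating. Now apply Proposition~\ref{prop:present}.
\end{proof}

\section{Generalised Metric Spaces as Base Categories}\label{sec:gmet}

It remains to express $\mathcal L$-implications as judgments. We use the translation of \cite[\S8]{MSV24}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(V)}]
Let $H$ be an $\mathcal L$-implication with set of variables $V$. Let $X_H$ be the quotient of $V$ by the equivalence generated by the equality premises of $H$. The distance from $[x]$ to $[y]$ is the least $\eps$ for which $H$ has a premise $d(x',y')\le\eps$ with $x'\in[x]$ and $y'\in[y]$, or $1$ if there is none. Let $\alpha_H$ be $[x]=[y]$ or $[x]=_\eps[y]$, according as the conclusion of $H$ is $x=y$ or $d(x,y)\le\eps$.

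An assignment of $V$ in a space satisfies the equality premises exactly when it factors through a function $\tau$ on $X_H$. It then satisfies the other premises exactly when $\tau$ is nonexpansive, and in that case it satisfies the conclusion exactly when $\alpha_H\in\ker\tau$. So a space satisfies $H$ if and only if it satisfies $\forall X_H.\,\alpha_H$. Hence $\Phi_\cH=\{\forall X_H.\,\alpha_H\mid H\in\cH\}$ defines $\GMet_\cH$.
\end{proof}

\section{Comparison with Earlier Work}\label{sec:comparison}

\subsection{Comparison with \cite{MSV24} by Mio et al.}

The statements, the term model and the translation of Section~\ref{sec:gmet} are theirs. So are the ideas of transporting a distance in (IV)(1) and of taking the distances of a lifted monad as axioms in (IV)(2). The proofs differ as follows.
\begin{itemize}
\item For (I) and (II), both proofs follow Birkhoff \cite{Bir35}. Here the separate inductions on terms are replaced by \eqref{eq:eval} and \eqref{eq:unit}.
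\item For (III), they verify Beck's criterion twice: for $\Phi=\emptyset$ with absolute coequalisers and discrete product functors, and then in general with split coequalisers. Section~\ref{sec:monadicity} uses no coequalisers. It retains their observation that models are closed under split quotients.
\item For (IV)(2), they obtain a model through isomorphisms of Eilenberg--Moore categories, and then use soundness and completeness to show that it is isometric to the term model. Proposition~\ref{prop:present} needs neither step.
\item For (V), they restrict the adjunction from $\FRel$, apply Bourn's cancellation theorem, and note that the proof of (IV) can be adapted. Here only the translation remains.
\end{itemize}

\subsection{Comparison with \cite{MSV22} by Mio et al.\ and \cite{Sar24} by Sarkis}

These are the closest alternative treatments. The first works with lifted signatures and implications. It constructs a monad on terms, and then proves freeness and the isomorphism with the Eilenberg--Moore category \cite[Theorems~4.5--4.7]{MSV22}. The thesis \cite{Sar24} develops the results of \cite{MSV24} for distances in a complete lattice. We describe it from memory: it too proves the isomorphism without Beck's theorem, by calculating with the term monad. We therefore claim no novelty for avoiding that theorem, nor for the standard formula \eqref{eq:ops}. The saving in Section~\ref{sec:monadicity} is that $T$ enters only through \eqref{eq:monad}, so there are no monad laws to verify and no nested terms to flatten.

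\subsection{Comparison with General Approaches to Equational Logic}

Lemma~\ref{lem:factor} is the usual homomorphism theorem; a version for algebras over relational structures is in \cite{JMU24}. Lemma~\ref{lem:local} is an exactness property in the sense of Milius and Urbat \cite{MU19}, whose theories are substitution-invariant families of quotients. Reading satisfaction as factorisation through a quotient, as in Proposition~\ref{prop:present}, goes back to Banaschewski and Herrlich \cite{BH76}. Describing a free structure by its generators and the atoms they satisfy is standard in model theory \cite[\S9.2]{Hod93}, and Mio and Riba \cite{MR26} apply it to quantitative algebras. The link between split quotients and monadicity appears in \cite{Man76,Sch22}.

Corollary~\ref{cor:char} is an analogue of results of Ad\'amek \cite{Ada22} and Rosick\'y \cite{Ros24}, who match theories having discrete arities with accessible enriched monads that preserve surjections. Here the monads need be neither enriched nor accessible.

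\section{Conclusions and Directions for Future Work}\label{sec:conclusions}

The main results of \cite{MSV24} follow from three lemmas on kernels and the universal property of free objects. The argument uses only that $[0,1]$ is a complete lattice, provided the least $\eps$ in Section~\ref{sec:gmet} is read as a meet. It thus also covers lattice-valued distances.

A first direction is to carry the same proof over to the relational structures of \cite{FMS21}, where operations may have non-discrete arities. A second concerns size. The presentation $\Phi_N$ is in general a proper class, and it would be useful to recognise from $N$ when judgments with finite contexts suffice.

\end{document}
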